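\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand*{\C}{\mathcal C}
\newcommand*{\K}{\mathcal K}
\newcommand*{\up}{{\uparrow}}
\newcommand*{\dn}{{\downarrow}}
\newcommand*{\FP}{\mathrm{FP}}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\mub}{mub}

\begin{document}

\title[Finite presentation over arbitrary posets]{Finite presentation of persistence modules over arbitrary posets}
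\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyry and Klemetti characterized the finitely presented persistence modules over posets that are weakly bounded from above and mub-complete. We give a characterization that holds over every poset and covers all the finiteness properties $\FP_n$. It adds to their two conditions a local condition at the non-directed limits of principal downsets. We show that the new condition can be omitted exactly for the posets they considered. For these posets we shrink their support for a presentation and bound the supports of all higher syzygies. We also obtain criteria for coherent posets and for vector spaces ordered by polyhedral cones.
\end{abstract}

\maketitle

\section{Introduction}

Persistent homology turns a filtered topological space into a diagram of vector spaces, indexed by the poset of scales at which the space is observed. To compute with such a diagram one needs a finite description of it, and the basic algebraic condition of this kind is finite presentation. Over the poset $\mathbb N$, it says that the vector spaces have finite dimension and that the maps between them are eventually isomorphisms (see \cite{ZC}, \cite{CK}). Descriptions in the same spirit were given by Corbet and Kerber \cite{CK} for a class of monoids, and by Hyry and Klemetti \cite{HK} for a class of posets. Both rely on the finiteness of sets of minimal upper bounds. This already fails for $\mathbb R^3$ ordered by the cone over a square. In this article we remove all assumptions on the poset.

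Let us first recall the known result. Let $R$ be a ring and $\C$ a poset. An $R\C$-module is a functor $M$ from $\C$ to left $R$-modules. We write $\up T$ and $\dn T$ for the upset and the downset generated by $T\subseteq \C$. The module $M$ is called $S$-determined, where $S\subseteq\C$, if it vanishes outside $\up S$ and $M(c\le d)$ is invertible whenever $S\cap\dn c=S\cap\dn d$. The poset has property $\mathcal M$ if it is weakly bounded from above and mub-complete. That is, every non-empty finite subset has finitely many minimal upper bounds, and each of its upper bounds lies above one of them. The main theorem of Hyry and Klemetti \cite[Thm.~4.15]{HK} states that, for $R$ commutative and $\C$ with property $\mathcal M$, a module $M$ is finitely presented if and only if all $M(c)$ are finitely presented and $M$ is $S$-determined for a finite set $S$.

To see what is missing for other posets, we add limit points to $\C$. We call $D\subseteq\C$ a limit downset if it agrees on every finite subset of $\C$ with some principal downset $\dn c$. It is singular if it is neither empty nor directed. If $\colim_D M$ is finitely presented, then there are comparison maps
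\[
\colim_D M\longrightarrow M(c)
\]
for all $c$ such that $\dn c$ is near $D$. We say that $M$ is continuous at $D$ if, in addition, these maps are isomorphisms near $D$. Denote the derived functors of $\colim_D$ by $H_i(D;-)$, and recall that a module is of type $\FP_n$ if it has a free resolution that is finitely generated in degrees at most $n$. Thus $\FP_1$ means finitely presented. Our main result, Theorem~\ref{main}, says that for every poset $\C$, every ring $R$ and every $1\le n\le\infty$, an $R\C$-module $M$ is of type $\FP_n$ if and only if
\begin{itemize}
\item[1)] $M(c)$ is of type $\FP_n$ for all $c\in\C$;
\item[2)] $M$ is $S$-determined for some finite $S\subseteq\C$;
\item[3)] at every singular downset $D$, the module $M$ is continuous and $H_i(D;M)=0$ for $0<i<n$.
\end{itemize}
Singular downsets are absent precisely when $\C$ has property $\mathcal M$, so the theorem of Hyry and Klemetti is a special case. For any other poset, no test on the individual structure maps can succeed: there are two modules with isomorphic restrictions to every chain, only one of which is finitely presented (Theorem~\ref{range}).

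The proof rests on a local-to-global principle, Theorem~\ref{local}: a module is finitely presented if and only if it is continuous at every limit downset. No finite subset of $\C$ is given in advance here. The degrees of the generators and relations are produced by compactness. We then show that conditions 1) and 2) imply continuity at all non-singular points.

The same method gives criteria that involve only finite diagrams, whose shapes are dictated by the singular downsets (Theorem~\ref{shapes}). Direct sums are enough exactly when all principal upsets have property $\mathcal M$ (Theorem~\ref{coherent}). For $\mathbb R^d$ ordered by a polyhedral cone, subposets of the opposite face lattice are enough. In this case we also find that, over a field, every module of type $\FP_{d-1}$ is of type $\FP_\infty$ (Theorem~\ref{cones}).

We improve the quantitative part of \cite{HK} as well. Assume property $\mathcal M$, and let $\hat S$ consist of the minimal upper bounds of the non-empty subsets of $S$. By \cite[Cor.~4.13]{HK}, an $S$-determined module has a presentation supported on $\hat{\hat S}$. We prove in Theorem~\ref{support} that the $i$th term of a free resolution can be generated in $S_i$, where
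\[
S_0=\hat S,\qquad S_{i+1}=\bigcup_{x,y\in S_i}\mub\{x,y\}.
\]
The set $S_1$ can be exponentially smaller than $\hat{\hat S}$, and examples show that the bounds are attained.

Several of our tools have a history. The space of limit downsets was studied by Bekkali, Pouzet and Zhani \cite{BPZ}, who identified it as a Stone space. Its relation to property $\mathcal M$ is known in order theory (cf.~\cite{BPZ}, \cite{AJ}), and we claim no novelty for Section~\ref{sec:limits}. Theorems~\ref{local} and~\ref{higher} are modelled on the criteria of Lenzing \cite{Lenzing}, Bieri and Eckmann \cite{BE} and Brown \cite{Brown}, which detect finiteness properties by commutation with direct products. They may be regarded as local forms of these criteria, although our proofs do not use them. The reduction to pairs in Theorem~\ref{support} follows the idea of Schreyer's theorem on syzygies \cite[Thm.~15.10]{Eisenbud}. Hyry and Klemetti continued their study in \cite{HK2}, for join-semilattices with a least element and for $\mathbb Z^n$ with points at infinity. More recently, Krause and Stoye \cite{KS} described the posets whose finitely presented representations over a field form an abelian category. This corresponds to the last condition of Theorem~\ref{coherent}, whose new content is the criterion for an individual module. For persistence over polyhedral groups, see Miller \cite{Miller}.

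We use standard homological algebra freely, for which \cite{Weibel} is a reference.

\section{Limits of principal downsets}\label{sec:limits}

Throughout the article $\C$ is a poset, and its subsets carry the induced order. Directed sets are non-empty. An upset is \emph{finitely generated} if it equals $\up B$ for a finite, possibly empty, set $B$.

\subsection{Limit downsets}

\begin{definition}
For $D\subseteq\C$ and a finite set $E\subseteq\C$, put
\[
V_E(D):=\{c\in\C\mid E\cap\dn c=E\cap D\}.
\]
We call $D$ a \emph{limit downset} if $V_E(D)\neq\emptyset$ for all finite $E$. A statement about $c\in\C$ then holds \emph{near $D$} if it holds on $V_E(D)$ for some finite $E$. A \emph{singular downset} is a limit downset that is neither empty nor directed.
\end{definition}

Principal downsets are limit downsets, and testing with two-element sets $E$ shows that every limit downset is a downset. We have $V_E(D)\cap V_{E'}(D)=V_{E\cup E'}(D)$. Hence finitely many statements that hold near $D$ hold there simultaneously, and in particular for at least one $c$. If $K\subseteq D$ is finite, then every $c$ near $D$ is an upper bound of $K$.

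\begin{lemma}\label{compact}
Suppose that a finite set $E_D\subseteq\C$ is chosen for every limit downset $D$. Then $\C$ is covered by finitely many of the sets $V_{E_D}(D)$.
\end{lemma}

\begin{proof}
The limit downsets form the closure of $\{\dn c\mid c\in\C\}$ in the compact space $\{0,1\}^{\C}$. This closure is covered by the open sets $\{D'\mid E_D\cap D'=E_D\cap D\}$, and hence by finitely many of them.
\end{proof}

\subsection{Minimal upper bounds}

We denote the set of minimal upper bounds of $X\subseteq\C$ by $\mub X$. Property $\mathcal M$ says that the upper bounds of every non-empty finite set form a finitely generated upset. (We impose no condition on the empty set, and none is used in the proof in \cite{HK}.) Since $\up B\cap\up c=\bigcup_{b\in B}(\up b\cap\up c)$, it is enough to consider pairs. We therefore work with the following definition.

\begin{definition}
The poset $\C$ has \emph{property $\mathcal M$} if $\up a\cap\up b$ is finitely generated for all $a,b\in\C$. It has property $\mathcal M$ \emph{locally} if this holds whenever $a$ and $b$ have a common lower bound, or equivalently, if every principal upset has property $\mathcal M$.
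\end{definition}

\begin{lemma}\label{pairs}
Let $a,b\in\C$. The upset $\up a\cap\up b$ is finitely generated if and only if it meets every limit downset that contains $a$ and $b$.
\end{lemma}

\begin{proof}
Suppose that $\up a\cap\up b=\up B$ with $B$ finite, and let $D$ be a limit downset containing $a$ and $b$. An element $c\in V_{B\cup\{a,b\}}(D)$ lies above $a$ and $b$. Hence $B\cap D=B\cap\dn c\ne\emptyset$.

For the converse, put $E_D:=\{a,b\}$ if $\{a,b\}\not\subseteq D$. Otherwise choose $u_D\in D\cap\up a\cap\up b$ and put $E_D:=\{u_D\}$. In the first case $V_{E_D}(D)$ is disjoint from $\up a\cap\up b$, and in the second it equals $\up u_D$. By Lemma~\ref{compact}, finitely many of the elements $u_D$ generate $\up a\cap\up b$.
\end{proof}

\begin{proposition}\label{order}
The poset $\C$ has
\begin{itemize}
\item[1)] property $\mathcal M$ if and only if it has no singular downsets;
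\item[2)] property $\mathcal M$ locally if and only if the connected components of all its limit downsets are directed.
\end{itemize}
\end{proposition}

\begin{proof}
Part 1) is immediate from Lemma~\ref{pairs}. For 2), assume that $\C$ has property $\mathcal M$ locally, and let $D$ be a limit downset. Write $x\sim y$ if $x,y\in D$ have an upper bound in $D$. If $x,y\le u$ and $y,z\le v$ with $u,v\in D$, then $u\sim v$ by Lemma~\ref{pairs}, so $x\sim z$. Thus $\sim$ is an equivalence relation. Its classes are the components of $D$, and they are directed. Conversely, two elements of $D$ with a common lower bound lie in the same component of $D$, so Lemma~\ref{pairs} applies again.
\end{proof}

\section{Continuous \texorpdfstring{$R\C$}{RC}-modules}

From now on, $R$ is a non-zero ring with identity, not necessarily commutative. Let $A$ be an $R$-module, and let $X\subseteq\C$ be the difference of two upsets. We write $A_X$ for the $R\C$-module that equals $A$ on $X$, with identity maps, and is zero elsewhere. A direct sum of modules $R_{\up t}$ with $t\in T$ is said to be \emph{free and generated in $T$}. For an upset $U$, the module $R_U$ is finitely generated if and only if $U$ is.

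A module $M$ is of \emph{type $\FP_n$} if there is an exact sequence
\[
F_n\to\cdots\to F_0\to M\to0
\]
with all $F_i$ finitely generated and free. It is of type $\FP_\infty$ if this holds for every $n$. If $0\to N\to F\to M\to0$ is exact with $F$ finitely generated and free, and $n\ge 1$, then Schanuel's lemma shows that $M$ is of type $\FP_n$ if and only if $N$ is of type $\FP_{n-1}$. The same applies to $R$-modules. We say that $M$ has a property \emph{pointwise} if all $M(c)$ have it. A module of type $\FP_n$ is pointwise of type $\FP_n$.

\subsection{Colimits over downsets}

\begin{notation}
For $X\subseteq\C$, we put $M(X):=\colim_{x\in X}M(x)$. If $X\subseteq Y$ and $c$ is an upper bound of $X$, we have natural maps
\[
\iota_{X,Y}\colon M(X)\to M(Y)\quad\text{and}\quad\lambda_{X,c}\colon M(X)\to M(c).
\]
By $H_i(X;M)$ we mean the $i$th left derived functor of $\colim_X$, evaluated at the restriction $\res_XM$.
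\end{notation}

Let $D$ be a downset. Free modules restrict to free $RD$-modules, so $H_i(D;F)=0$ for $i>0$ and $F$ free. If all components of $D$ are directed, then $\colim_D$ is exact, and $H_i(D;M)=0$ for $i>0$ and all $M$. This includes the case $D=\emptyset$.

The module $M(D)$ is the directed colimit of the modules $M(K)$ with $K\subseteq D$ finite. Consequently, if $A$ is a finitely presented $R$-module, then
\begin{itemize}
\item[a)] every map $A\to M(D)$ factors through $M(K)$ for some finite $K\subseteq D$;
\item[b)] two maps $A\to M(K)$ that agree in $M(D)$ already agree in $M(L)$ for some finite $L$ with $K\subseteq L\subseteq D$.
\end{itemize}

Suppose that $D$ is a limit downset and that $M(D)$ is finitely presented. By a), there exist a finite set $K\subseteq D$ and a section $\sigma\colon M(D)\to M(K)$ of $\iota_{K,D}$. For $c$ near $D$ we obtain the \emph{comparison map}
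\[
\theta_{M,c}:=\lambda_{K,c}\,\sigma\colon M(D)\to M(c).
\]
Enlarging $K$ and composing $\sigma$ with the natural map does not change $\theta_{M,c}$ near $D$.

\begin{lemma}\label{natural}
Let $f\colon M\to N$ be a morphism, and let $D$ be a limit downset such that $M(D)$ and $N(D)$ are finitely presented. For any choice of sections, we have $f_c\,\theta_{M,c}=\theta_{N,c}\,f(D)$ near $D$. In particular, any two choices give the same maps $\theta_{M,c}$ near $D$.
\end{lemma}

\begin{proof}
We may assume that the sections $\sigma_M$ and $\sigma_N$ use the same set $K$. Both $f(K)\sigma_M$ and $\sigma_Nf(D)$ lift $f(D)$ to $N(K)$. By b), they agree in $N(L)$ for a finite $L\subseteq D$. Now compose with $\lambda_{L,c}$. The last claim is the case $f=\id$.
\end{proof}

\begin{definition}
An $R\C$-module $M$ is \emph{continuous} at a limit downset $D$ if $M(D)$ is finitely presented and $\theta_{M,c}$ is an isomorphism for all $c$ near $D$.
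\end{definition}

\subsection{Frames}

The following notion extends the frames of \cite{CK} and \cite{HK} from single elements to finite diagrams.

\begin{definition}
Let $S\subseteq\C$ be finite, and let $D$ be a downset. A finite set $K\subseteq D$ is an \emph{$S$-frame} of $D$ if $K\cap\up s$ has a least element for every $s\in S\cap D$.
\end{definition}

For example, $S\cap D$ is an $S$-frame of $D$. An $S$-frame is also an $S'$-frame for every $S'\subseteq S$. An $S$-frame of a limit downset $D$ is an $S$-frame of $\dn c$ for all $c$ near $D$.

\begin{lemma}\label{frame}
Suppose that $M$ is the cokernel of a morphism of free modules generated in a finite set $S$. Then $\iota_{K,D}$ is an isomorphism for every $S$-frame $K$ of a downset $D$. In particular, $\lambda_{K,c}$ is an isomorphism for every $S$-frame $K$ of $\dn c$.
\end{lemma}

\begin{proof}
Colimits commute with direct sums and cokernels, so we may take $M=R_{\up s}$ with $s\in S$. If $s\notin D$, both sides vanish. Otherwise $K\cap\up s$ and $D\cap\up s$ have least elements, and $\iota_{K,D}$ is the identity of $R$.
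\end{proof}

\subsection{Continuity and finite presentation}

\begin{theorem}\label{local}
An $R\C$-module is finitely presented if and only if it is continuous at every limit downset.
\end{theorem}

\begin{proof}
Suppose that $M$ has a finite presentation generated in $S$. Let $D$ be a limit downset, and put $K:=S\cap D$. By Lemma~\ref{frame}, $\iota_{K,D}$ is an isomorphism, and so is $\lambda_{K,c}$ for $c\in V_S(D)$. As $M(K)$ is a finite colimit of finitely presented modules, $M$ is continuous at $D$.

Assume conversely that $M$ is continuous at every limit downset. Since $M(\dn c)=M(c)$, it is pointwise finitely presented. For a finite set $T\subseteq\C$, define an $R\C$-module by $M^T(c):=M(T\cap\dn c)$, and let $\mu^T\colon M^T\to M$ be the natural morphism. The usual description of a colimit gives an exact sequence
\[
\bigoplus_{s<t\text{ in }T}M(s)_{\up t}\to\bigoplus_{t\in T}M(t)_{\up t}\to M^T\to0,
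\]
so $M^T$ is finitely presented. We will show that $M$ is a direct summand of a module of this form.

We first find the generators. For each limit downset $D$, choose a finite set $K_D\subseteq D$ and a section $M(D)\to M(K_D)$. For $c$ near $D$ we have $K_D\subseteq\dn c$, and $\lambda_{K_D,c}$ is surjective because $\theta_{M,c}$ is. By Lemma~\ref{compact}, there is a union $T$ of finitely many sets $K_D$ such that $\mu^T$ is an epimorphism.

Next we find the relations. Fix a limit downset $D$ and put $K:=K_D\cup(T\cap D)$. Let $\sigma\colon M(D)\to M(K)$ be the section obtained from the chosen one. The endomorphisms $\id$ and $\sigma\iota_{K,D}$ of the finitely presented module $M(K)$ agree in $M(D)$. By b), there is a finite set $L_D$ with $K\subseteq L_D\subseteq D$ and
\begin{equation}\label{eq:L}
\iota_{K,L_D}=\iota_{K,L_D}\,\sigma\,\iota_{K,D}.
\end{equation}
For $c$ near $D$ we have $L_D\subseteq\dn c$ and $T\cap\dn c\subseteq K$, and $\theta_{M,c}$ is injective. Composing \eqref{eq:L} with $\lambda_{L_D,c}$ gives $\lambda_{K,c}=\theta_{M,c}\,\iota_{K,D}$. Using \eqref{eq:L} once more, we get
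\[
\Ker\lambda_{K,c}=\Ker\iota_{K,D}\subseteq\Ker\iota_{K,L_D}.
\]
Thus, for $c$ near $D$, the kernel of $\mu^T_c\colon M(T\cap\dn c)\to M(c)$ maps to zero in $M(L_D)$, and $L_D\subseteq\dn c$.

We apply Lemma~\ref{compact} again. It yields a union $T'$ of $T$ and finitely many sets $L_D$ such that the natural morphism $j\colon M^T\to M^{T'}$ kills $\Ker\mu^T$. Hence $j=\rho\mu^T$ for a morphism $\rho\colon M\to M^{T'}$. Now $\mu^{T'}\rho\mu^T=\mu^{T'}j=\mu^T$, and $\mu^T$ is an epimorphism. Therefore $\mu^{T'}\rho=\id$, and $M$ is a direct summand of $M^{T'}$.
\end{proof}

\subsection{Modules of type \texorpdfstring{$\FP_n$}{FPn}}

\begin{theorem}\label{higher}
Let $M$ be a finitely presented $R\C$-module and $1\le n\le\infty$. Then $M$ is of type $\FP_n$ if and only if it is pointwise of type $\FP_n$ and $H_i(D;M)=0$ for all limit downsets $D$ and all $0<i<n$.
\end{theorem}

\begin{proof}
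It is enough to treat finite $n$. We use induction, the case $n=1$ being trivial. Let $n\ge2$. Both conditions imply that $M$ is pointwise of type $\FP_n$, so we assume this. Take an exact sequence $0\to N\to F\to M\to0$ with $F$ finitely generated and free. Then $N$ is pointwise of type $\FP_{n-1}$, and in particular pointwise finitely presented.

Let $D$ be a limit downset. We claim that $N$ is continuous at $D$ if and only if $H_1(D;M)=0$. With $Z:=\Ker(F(D)\to M(D))$, there is an exact sequence
\[
0\to H_1(D;M)\to N(D)\to Z\to0.
\]
By Theorem~\ref{local}, $F$ and $M$ are continuous at $D$. Lemma~\ref{natural} then shows that $\theta_{F,c}$ restricts to an isomorphism $Z\to N(c)$ near $D$. In particular, $Z$ is finitely presented. Each side of the claim therefore implies that $N(D)$ is finitely presented. When this is so, Lemma~\ref{natural} identifies $\theta_{N,c}$ near $D$ with the composite $N(D)\to Z\cong N(c)$. This composite is an isomorphism exactly when $H_1(D;M)=0$, which proves the claim.

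By Theorem~\ref{local}, $N$ is thus finitely presented if and only if $H_1(D;M)=0$ for all limit downsets $D$. Moreover, $H_i(D;N)\cong H_{i+1}(D;M)$ for $i>0$. Since $M$ is of type $\FP_n$ if and only if $N$ is of type $\FP_{n-1}$, the induction hypothesis completes the proof.
\end{proof}

\section{Resolutions with finite support}

In this section we assume that $\C$ has property $\mathcal M$, and we locate the syzygies of a determined module. The following definition, taken from \cite[Def.~4.1]{HK}, makes sense for any poset.

\begin{definition}
Let $S\subseteq\C$. An $R\C$-module $M$ is \emph{$S$-determined} if $M(c)=0$ whenever $S\cap\dn c=\emptyset$, and $M(c\le d)$ is an isomorphism whenever $c\le d$ and $S\cap\dn c=S\cap\dn d$.
\end{definition}

\begin{notation}
For a finite set $S\subseteq\C$, we define finite sets $S\subseteq S_0\subseteq S_1\subseteq\cdots$ by
\[
S_0:=\hat S=\bigcup_{\emptyset\ne X\subseteq S}\mub X\quad\text{and}\quad S_{i+1}:=\bigcup_{x,y\in S_i}\mub\{x,y\}.
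\]
\end{notation}

\subsection{A filtration}

\begin{lemma}\label{filtration}
Let $S$ be finite. Every $S$-determined module $M$ has a finite filtration whose quotients are of the form $M(t)_{\up t\setminus\up B}$, where $t\in\hat S$ and $B\subseteq\hat S$.
\end{lemma}

\begin{proof}
List $\hat S=\{t_1,\dots,t_m\}$ so that $|S\cap\dn t_j|$ does not increase with $j$. Put $U_j:=\up\{t_1,\dots,t_j\}$, and let $M_j\subseteq M$ be the submodule that equals $M$ on $U_j$ and is zero elsewhere. Then $M_0=0$ and $M_m=M$.

Let $c\in U_j\setminus U_{j-1}=\up t_j\setminus U_{j-1}$. The set $S\cap\dn c$ is non-empty, so it has a minimal upper bound $t_k\le c$. Then $S\cap\dn t_k=S\cap\dn c$. As $c\notin U_{j-1}$, we have $k\ge j$, and so $|S\cap\dn c|\le|S\cap\dn t_j|$. Since $t_j\le c$, this forces $S\cap\dn t_j=S\cap\dn c$. The maps $M(t_j\le c)$ therefore define an isomorphism $M(t_j)_{U_j\setminus U_{j-1}}\cong M_j/M_{j-1}$.
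\end{proof}

\subsection{Supports of the syzygies}

\begin{theorem}\label{support}
Let $\C$ have property $\mathcal M$, let $S\subseteq\C$ be finite, and let $n\ge0$. Every $S$-determined module $M$ admits an exact sequence
\[
F_n\to\cdots\to F_0\to M\to0,
\]
where $F_i$ is free and generated in $S_i$. If $M(t)$ is of type $\FP_n$ for all $t\in\hat S$, then the $F_i$ can be chosen finitely generated.
\end{theorem}

\begin{proof}
We prove the version with finite generation. The other one is obtained by omitting all conditions of finite generation from the argument. Call a module \emph{$(i,k)$-good} if it has a free resolution whose $j$th term is finitely generated and generated in $S_{i+j}$ for all $0\le j\le k$. By the horseshoe lemma, this property is closed under extensions. If $N$ is $(i,k)$-good and $N'\subseteq N$ is $(i+1,k-1)$-good, then a mapping cone shows that $N/N'$ is $(i,k)$-good.

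We claim that $A_{\up t\setminus\up B}$ is $(i,k)$-good whenever $A$ is of type $\FP_k$, $t\in S_i$ and $B\subseteq S_i$. We argue by induction on $k$, for all $i$ at once, the case $k=-1$ being vacuous. The module $A_{\up t}$ is $(i,k)$-good, because the functor $A\mapsto A_{\up t}$ is exact. Put
\[
B':=\bigcup_{b\in B}\mub\{t,b\}=\{b_1,\dots,b_r\}\subseteq S_{i+1}.
\]
Then $\up t\cap\up B=\up B'$, so there is an exact sequence
\[
0\to A_{\up B'}\to A_{\up t}\to A_{\up t\setminus\up B}\to0.
\]
The module $A_{\up B'}$ has a filtration with quotients $A_{\up b_j\setminus\up\{b_1,\dots,b_{j-1}\}}$. These are $(i+1,k-1)$-good by induction, and hence so is $A_{\up B'}$. This proves the claim. By Lemma~\ref{filtration}, $M$ is now $(0,n)$-good.
\end{proof}

In the terminology of \cite{HK}, the set $S_1\subseteq\hat{\hat S}$ is thus a finite support of a presentation of $M$. The next example shows that it can be the least one.

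\begin{example}
Let $\C$ consist of the non-empty subsets of $\{1,\dots,m\}$, ordered by inclusion, together with two incomparable elements $a,b$ below all of them. Take $S=\{a,b\}$. Then $\hat S$ consists of $a$, $b$ and the singletons, and $S_1$ adds the two-element sets, whereas $\hat{\hat S}=\C$. Hence
\[
|S_1|=2+m+\binom m2\quad\text{and}\quad|\hat{\hat S}|=2^m+1.
\]
The module $M:=R_{\up a}\oplus R_{\up b}\oplus R_{\up a\cap\up b}$ is $S$-determined. Suppose that it has a free presentation generated in $T$. If $c\notin T$, then $K:=\{x\mid x<c\}$ is a $T$-frame of $\dn c$, so $\lambda_{K,c}$ is an isomorphism by Lemma~\ref{frame}. But $\lambda_{K,c}$ is not surjective for $c\in\hat S$. If $c$ is a two-element set, it restricts on the last summand to the sum map $R^2\to R$, which is not injective. Thus $S_1\subseteq T$.
\end{example}

\begin{example}
Let $\C=\mathbb N\times\{0,1\}$, where $(i,e)<(j,e')$ if and only if $i<j$. This poset is familiar from domain theory (see \cite{AJ}). Call $i$ the level of $(i,e)$, and let $U_i$ be the set of elements of level at least $i$. If $S$ consists of the two elements of level $0$, then $S_i=\C\setminus U_{i+2}$, and $M:=R_{U_1}$ is $S$-determined. The exact sequences
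\[
0\to R_{U_{i+1}}\to R_{\up(i,0)}\oplus R_{\up(i,1)}\to R_{U_i}\to0
\]
splice to a free resolution of $M$. It gives $\Ext^i(M,R_{\{c\}})\cong R$ for every $c$ of level $i+1$. So for every $i\ge1$, the $i$th term of any free resolution of $M$ has a generator at each element of $S_i\setminus S_{i-1}$.
\end{example}

\section{Finiteness over an arbitrary poset}

We now return to an arbitrary poset $\C$.

\subsection{Determination by finite diagrams}

\begin{definition}
Let $\K$ be a class of finite posets that is closed under isomorphism, and let $S\subseteq\C$ be finite. An $R\C$-module $M$ is \emph{$(S,\K)$-determined} if $\lambda_{K,c}$ is an isomorphism whenever $c\in\C$ and $K\in\K$ is an $S$-frame of $\dn c$. A downset is \emph{$\K$-framed} if it has a $T$-frame belonging to $\K$ for every finite $T\subseteq\C$.
\end{definition}

Let $\K_0$ be the class of posets with at most one element. The empty set is an $S$-frame of $\dn c$ exactly when $S\cap\dn c=\emptyset$. A set $\{x\}$ with $x\le c$ is one exactly when $S\cap\dn x=S\cap\dn c$. Hence $(S,\K_0)$-determined means $S$-determined. Empty and directed downsets are $\K_0$-framed.

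\begin{proposition}\label{framed}
Let $M$ be pointwise finitely presented and $(S,\K)$-determined. Then $M$ is continuous at every $\K$-framed limit downset $D$.
\end{proposition}

\begin{proof}
Choose an $S$-frame $K\in\K$ of $D$. The module $M(K)$ is finitely presented, and $\lambda_{K,c}$ is an isomorphism near $D$. It is therefore enough to show that $\iota_{K,D}$ is an isomorphism.

Let $L$ be a finite set with $K\subseteq L\subseteq D$, and choose an $(S\cup L)$-frame $K'\in\K$ of $D$. For $x\in L$, let $x'$ be the least element of $K'\cap\up x$. The map $x\mapsto x'$ preserves order. Hence the maps $M(x\le x')$ induce a homomorphism $\varphi\colon M(L)\to M(K')$ with
\[
\iota_{K',D}\,\varphi=\iota_{L,D}\quad\text{and}\quad\lambda_{K',c}\,\varphi=\lambda_{L,c}
\]
for every upper bound $c$ of $K'$. Take $c$ near $D$, so that $K$ and $K'$ are both $S$-frames of $\dn c$. Then $\lambda_{K',c}$ and $\lambda_{K,c}=\lambda_{K',c}\,\varphi\,\iota_{K,L}$ are isomorphisms, and so is $\varphi\,\iota_{K,L}$. It follows that $\iota_{K,L}$ is injective and that
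\[
\Img\iota_{L,D}\subseteq\Img\iota_{K',D}=\Img\iota_{K,D}.
\]
Since $M(D)$ is the directed colimit of the modules $M(L)$, the map $\iota_{K,D}$ is bijective.
\end{proof}

\begin{theorem}\label{shapes}
Suppose that every limit downset of $\C$ is $\K$-framed. An $R\C$-module is finitely presented if and only if it is pointwise finitely presented and $(S,\K)$-determined for some finite $S\subseteq\C$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma~\ref{frame}. They are sufficient by Proposition~\ref{framed} and Theorem~\ref{local}.
\end{proof}

\subsection{The characterization}

We can now prove our main result.

\begin{theorem}\label{main}
Let $\C$ be any poset, and let $1\le n\le\infty$. An $R\C$-module $M$ is of type $\FP_n$ if and only if
\begin{itemize}
\item[1)] $M(c)$ is of type $\FP_n$ for all $c\in\C$;
\item[2)] $M$ is $S$-determined for some finite $S\subseteq\C$;
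\item[3)] at every singular downset $D$, the module $M$ is continuous and $H_i(D;M)=0$ for $0<i<n$.
\end{itemize}
In particular, $M$ is finitely presented if and only if it is pointwise finitely presented, $S$-determined for some finite $S$, and continuous at the singular downsets.
\end{theorem}

\begin{proof}
If $M$ is of type $\FP_n$, then 1) holds. Condition 2) follows from Lemma~\ref{frame}, and 3) from Theorems~\ref{local} and~\ref{higher}.

Assume 1)--3). A non-singular limit downset $D$ is empty or directed. Hence $H_i(D;M)=0$ for all $i>0$, and $M$ is continuous at $D$ by Proposition~\ref{framed} with $\K=\K_0$. By 3), $M$ is then continuous at all limit downsets, so it is finitely presented by Theorem~\ref{local}. Theorem~\ref{higher} now shows that it is of type $\FP_n$.
\end{proof}

\begin{example}\label{HKexample}
Let $\C=\{a,b\}\cup\mathbb Z$, where $a$ and $b$ are incomparable and lie below all integers. This poset is used in \cite[Ex.~4.17]{HK} to show that 1) and 2) are not sufficient in general. Its only singular downset is $\{a,b\}$, and the elements near it are the sufficiently small integers. So $M$ is finitely presented if and only if it satisfies 1) and 2) with $n=1$, and $M(a)\oplus M(b)\to M(m)$ is an isomorphism for all $m\ll0$.
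\end{example}

\begin{example}
Let $L$ be a non-empty finite poset without a greatest element. Form $\C$ by adding an infinite antichain $\{e_1,e_2,\dots\}$ above all elements of $L$. Every $R\C$-module is $L$-determined, and $L$ is the only non-principal limit downset. A module that is pointwise of type $\FP_n$ is continuous at $L$ if and only if $M(L)\to M(e_j)$ is an isomorphism for almost all $j$. For $n\ge1$, the constant module $R_\C$ is therefore of type $\FP_n$ if and only if the order complex of $L$ has zero reduced homology over $R$ in all degrees less than $n$. Taking face posets of spheres, we see that no degree can be omitted from 3). Taking the face poset of a triangulated real projective plane and $R$ a field, we find that $R_\C$ is of type $\FP_2$ exactly when the characteristic is not $2$.
\end{example}

\subsection{When simpler criteria suffice}

We next determine the exact range of validity of the criterion of Hyry and Klemetti.

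\begin{theorem}\label{range}
The following are equivalent:
\begin{itemize}
\item[1)] $\C$ has property $\mathcal M$;
\item[2)] for every $1\le n\le\infty$, an $R\C$-module is of type $\FP_n$ if and only if it is pointwise of type $\FP_n$ and $S$-determined for some finite $S$;
\item[3)] the statement in 2) holds for $n=1$;
\item[4)] if $M$ is finitely presented and $\res_XM\cong\res_XN$ for every chain $X\subseteq\C$, then $N$ is finitely presented.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{order} and Theorem~\ref{main} give 1) $\Rightarrow$ 2), and 2) $\Rightarrow$ 3) is trivial. The criterion in 3) depends only on the restrictions to chains with at most two elements, so 3) implies 4). Assume 4), let $a,b\in\C$, and put
\[
M:=R_{\up a}\oplus R_{\up b},\qquad N:=R_{\up a\cup\up b}\oplus R_{\up a\cap\up b}.
\]
If $X$ is a chain, then one of the sets $X\cap\up a$ and $X\cap\up b$ contains the other. Hence $\res_XM\cong\res_XN$. So $N$ is finitely presented, and $\up a\cap\up b$ is finitely generated.
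\end{proof}

Let $\K_1$ be the class of finite antichains, including the empty one. A module $M$ is $(S,\K_1)$-determined if and only if
\[
M(c_1)\oplus\dots\oplus M(c_r)\to M(c)
\]
is an isomorphism whenever $c_1,\dots,c_r\le c$ are pairwise incomparable and every element of $S\cap\dn c$ lies below exactly one $c_i$.

\begin{theorem}\label{coherent}
The following are equivalent:
\begin{itemize}
\item[1)] $\C$ has property $\mathcal M$ locally;
\item[2)] for every $1\le n\le\infty$, an $R\C$-module is of type $\FP_n$ if and only if it is pointwise of type $\FP_n$ and $(S,\K_1)$-determined for some finite $S$;
\item[3)] the statement in 2) holds for $n=1$;
\item[4)] every finitely presented module that is pointwise of type $\FP_2$ is of type $\FP_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume 1), and let $D$ be a limit downset. Its components are directed by Proposition~\ref{order}, so $H_i(D;-)=0$ for $i>0$. Given a finite set $T$, choose in each component that meets $T$ an upper bound of the part of $T$ lying there. These elements form a $T$-frame in $\K_1$. Now 2) follows from Theorems~\ref{shapes} and~\ref{higher}. Clearly 2) implies 3), and together with Lemma~\ref{frame} it implies 4).

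For the converses, let $z\le a,b$ and $U:=\up a\cap\up b$. We must show that $R_U$ is finitely generated. Assume 3). It suffices to check that $R_U$ is $(\{z,a,b\},\K_1)$-determined. Let $K\in\K_1$ be a $\{z,a,b\}$-frame of $\dn c$. If $c\notin U$, then $R_U$ vanishes on $\dn c$. If $c\in U$, then each of $z,a,b$ lies below exactly one element of $K$. These three elements coincide, because $z\le a,b$. So exactly one element of $K$ lies in $U$, and $\lambda_{K,c}$ is the identity of $R$.

Finally, assume 4). There is an exact sequence
\[
0\to R_U\to R_{\up a}\oplus R_{\up b}\to R_{\up z}\to R_{\up z\setminus\up\{a,b\}}\to0.
\]
The last module is finitely presented and pointwise free of finite rank. It is thus of type $\FP_2$, and $R_U$ is finitely generated by Schanuel's lemma.
\end{proof}

Over a field, condition 4) is the coherence property studied in \cite{KS}. The poset of Example~\ref{HKexample} satisfies the conditions of Theorem~\ref{coherent} but not those of Theorem~\ref{range}.

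\subsection{Polyhedral cones}

Let $d\ge2$, and let $Q\subseteq\mathbb R^d$ be a closed convex polyhedral cone that has non-empty interior and contains no line. We take $\C=\mathbb R^d$, with $x\le y$ if and only if $y-x\in Q$. Write
\[
Q=\{v\mid\ell_j(v)\ge0\text{ for all }j\in J\},
\]
with one linear form $\ell_j$ for each facet. The sets $\{j\mid\ell_j(v)=0\}$, where $v\in Q$, form a poset $\Phi$ under inclusion. It is opposite to the face lattice of $Q$. It has the least element $\emptyset$ and the greatest element $J$, and it contains all singletons. The order complex of $\Phi\setminus\{\emptyset,J\}$ is the barycentric subdivision of the boundary of a $(d-1)$-dimensional polytope, and so a sphere of dimension $d-2$.

\begin{lemma}\label{conelemma}
Let $D$ be a singular downset. There exist a proper subset $\Sigma$ of $\Phi\setminus\{J\}$ containing $\emptyset$, and an order-preserving surjection $\pi\colon D\to\Sigma$, with the following property: for each $\tau\in\Sigma$, every finite subset of
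\[
D_\tau:=\{x\in D\mid\pi(x)\subseteq\tau\}
\]
has an upper bound $y\in D$ with $\pi(y)=\tau$.
\end{lemma}

\begin{proof}
Choose an ultrafilter $\mathcal U$ on $\C$ that contains all the sets $V_E(D)$. Then $x\in D$ if and only if $\up x\in\mathcal U$. Let $I_j$ be the downset of those $t\in\mathbb R$ for which $\{c\mid\ell_j(c)\ge t\}\in\mathcal U$. It follows that
\[
D=\{x\mid\ell_j(x)\in I_j\text{ for all }j\in J\}.
\]
As $D\ne\emptyset$, we have $a_j:=\sup I_j\in\mathbb R\cup\{\infty\}$, and $a_j$ is the limit of $\ell_j$ along $\mathcal U$. Put $J_0:=\{j\mid a_j<\infty\}$.

For every $N\in\mathbb R$ there is a point $p$ such that
\begin{equation}\label{eq:p}
\ell_j(p)=a_j\ \text{ for }j\in J_0,\qquad\ell_j(p)>N\ \text{ for }j\notin J_0.
\end{equation}
Indeed, the image of the linear map $\ell:=(\ell_j)_{j\in J_0}$ is closed, so it contains $a:=(a_j)_{j\in J_0}$. Let $s$ be a linear section of $\ell$ on this image. Then $s(a-\ell(c))$ tends to zero along $\mathcal U$, so we can take $p=c+s(a-\ell(c))$ for a suitable $c$.

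Define $\pi(x):=\{j\mid\ell_j(x)=a_j\}$ and $\Sigma:=\pi(D)$. The map $\pi$ preserves order, because $\ell_j\le a_j$ on $D$. If $x\in D$ and $N$ is large, then $p-x\in Q$ and $\pi(x)=\{j\mid\ell_j(p-x)=0\}$. Thus $\Sigma\subseteq\Phi$. Subtracting an interior point of $Q$ from a point of $D$ shows that $\emptyset\in\Sigma$.

Let $X\subseteq D_\tau$ be finite. Choose $x_0\in D$ with $\pi(x_0)=\tau$, and put $y:=\varepsilon x_0+(1-\varepsilon)p$, where $0<\varepsilon<1$. For $j\in\tau$ we have $\ell_j(y)=a_j\in I_j$. For $j\in J_0\setminus\tau$ we have $\ell_j(y)<a_j$, and $\ell_j(y)$ exceeds the values of $\ell_j$ on $X$ if $\varepsilon$ is small. For $j\notin J_0$ we have $I_j=\mathbb R$, and with $\varepsilon$ fixed, $\ell_j(y)$ exceeds the values of $\ell_j$ on $X$ if $N$ is large. Then $y\in D$ is an upper bound of $X$ with $\pi(y)=\tau$.

If $J\in\Sigma$, this makes $D=D_J$ directed. Hence $J\notin\Sigma$. If $\Sigma$ contained all singletons, then $a_j\in I_j$ for every $j$. The point $p$ of \eqref{eq:p} would then lie in $D$ and satisfy $\pi(p)=J$. So $\Sigma$ misses a singleton, and $\Sigma\neq\Phi\setminus\{J\}$.
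\end{proof}

\begin{theorem}\label{cones}
Let $\C=\mathbb R^d$ be ordered by $Q$, and let $\K_Q$ be the class of posets isomorphic to a subposet of $\Phi$. Let $M$ be an $R\C$-module.
\begin{itemize}
\item[1)] $M$ is finitely presented if and only if it is pointwise finitely presented and $(S,\K_Q)$-determined for some finite $S$.
\item[2)] If $M$ is of type $\FP_{d-1}$ and pointwise of type $\FP_\infty$, then it is of type $\FP_\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $D$ be a singular downset, with $\pi\colon D\to\Sigma$ as in Lemma~\ref{conelemma}.

Since $\K_0\subseteq\K_Q$, part 1) follows from Theorem~\ref{shapes} once we know that $D$ is $\K_Q$-framed. Let $T\subseteq\C$ be finite. Proceeding upwards through $\Sigma$, choose $y_\tau\in D$ with $\pi(y_\tau)=\tau$ that lies above $T\cap D_\tau$ and above all $y_{\tau'}$ with $\tau'\subsetneq\tau$. These points form a poset isomorphic to $\Sigma$. For $t\in T\cap D$ we have $t\le y_\tau$ if and only if $\pi(t)\subseteq\tau$. So they form a $T$-frame of $D$.

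By Theorem~\ref{main}, part 2) follows if $H_i(D;M)=0$ for all $i\ge d-1$. The left Kan extension along $\pi$ sends $\res_DM$ to the $R\Sigma$-module $N$ with $N(\tau)=M(D_\tau)$. This functor is exact, since every $D_\tau$ is directed. It preserves projectives, being left adjoint to an exact functor, and its composite with $\colim_\Sigma$ is $\colim_D$. Thus $H_i(D;M)\cong H_i(\Sigma;N)$. The latter is the homology of the standard normalized complex (see \cite[App.~II]{GZ}) with terms
\[
C_i=\bigoplus_{\tau_0\subsetneq\dots\subsetneq\tau_i}N(\tau_0).
\]

A chain in $\Phi\setminus\{J\}$ has at most $d$ elements, and a chain with $d$ elements begins with $\emptyset$. So $C_i=0$ for $i\ge d$. Consider a cycle in $C_{d-1}$. The components of its boundary on the chains beginning with $\emptyset$ vanish. This says that it is a reduced $(d-2)$-cycle of the order complex of $\Sigma\setminus\{\emptyset\}$, with coefficients in $N(\emptyset)$. That complex is a proper subcomplex of a triangulated $(d-2)$-sphere, so the cycle is zero.
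\end{proof}

\begin{example}
Let $r\ge2$, and consider the real vectors $x=(x_I)$ indexed by the subsets $I$ of $[r]:=\{1,\dots,r\}$, with the coordinatewise order. Let $\C$ be the hyperplane $\sum_I(-1)^{|I|}x_I=0$. It is ordered by a polyhedral cone of dimension $d=2^r-1$. For $r=2$ this is the cone over a square.

For $A\subseteq[r]$, let $g_A$ have the $I$-coordinate $1$ if $A\cap I\ne\emptyset$, and $0$ otherwise. Then $g_{A\cup B}$ is the coordinatewise maximum of $g_A$ and $g_B$. The alternating sum of the coordinates of $g_A$ is $0$ for $A\ne[r]$ and $-1$ for $A=[r]$. Put $U:=\{x\in\C\mid x\ge g_{[r]}\}$ and $M:=R_{\up0\setminus\up\{g_{\{1\}},\dots,g_{\{r\}}\}}$. As in Taylor's resolution of a monomial ideal, the simplicial boundary maps give an exact sequence
\[
0\to R_U\to\bigoplus_{|A|=r-1}R_{\up g_A}\to\cdots\to\bigoplus_{|A|=1}R_{\up g_A}\to R_{\up0}\to M\to0.
\]
Indeed, at a point $x\ge0$ the part preceding $M$ is the augmented chain complex of the simplex on $\{i\mid g_{\{i\}}\le x\}$.

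The upset $U$ has infinitely many minimal elements. Among them are all $g_{[r]}+v$, where $v\ge0$ is supported on the sets of even size and has coordinate sum $1$. So $M$ is pointwise free of finite rank and of type $\FP_{r-1}$, but not of type $\FP_r$. In particular, these posets do not have property $\mathcal M$, even locally. The bound $d-1$ in Theorem~\ref{cones} is thus optimal for $d=3$, and it cannot be replaced by a constant. We do not know whether it is optimal for $d\ge4$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AJ} S.~Abramsky and A.~Jung, \emph{Domain theory}, Handbook of Logic in Computer Science, vol.~3, Oxford University Press, 1994, pp.~1--168.

\bibitem{BPZ} M.~Bekkali, M.~Pouzet, and D.~Zhani, \emph{Incidence structures and Stone--Priestley duality}, arXiv:math/0601121 (2006).

\bibitem{BE} R.~Bieri and B.~Eckmann, \emph{Finiteness properties of duality groups}, Comment. Math. Helv. \textbf{49} (1974), 74--83.

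\bibitem{Brown} K.~S.~Brown, \emph{Homological criteria for finiteness}, Comment. Math. Helv. \textbf{50} (1975), 129--135.

\bibitem{CK} R.~Corbet and M.~Kerber, \emph{The representation theorem of persistence revisited and generalized}, J. Appl. Comput. Topol. \textbf{2} (2018), 1--31.

\bibitem{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem{GZ} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.

\bibitem{HK} E.~Hyry and M.~Klemetti, \emph{Generalized persistence and graded structures}, arXiv:2102.06577 (2021).

\bibitem{HK2} E.~Hyry and M.~Klemetti, \emph{Finite presentation of finitely determined modules}, arXiv:2301.08538 (2023).

\bibitem{KS} H.~Krause and B.~Stoye, \emph{Multisets of finite intervals and a universal category of poset representations}, arXiv:2601.22649 (2026).

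\bibitem{Lenzing} H.~Lenzing, \emph{Endlich pr\"asentierbare Moduln}, Arch. Math. (Basel) \textbf{20} (1969), 262--266.

\bibitem{Miller} E.~Miller, \emph{Homological algebra of modules over posets}, arXiv:2008.00063 (2020).

\bibitem{Weibel} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge University Press, 1994.

\bibitem{ZC} A.~Zomorodian and G.~Carlsson, \emph{Computing persistent homology}, Discrete Comput. Geom. \textbf{33} (2005), 249--274.

\end{thebibliography}

\end{document}
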